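\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\title[A sharp criterion for uniqueness]{Degenerate parabolic equations with discontinuous diffusion and Lipschitz potentials: a sharp criterion for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

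\begin{document}

\begin{abstract}
We consider the Wasserstein gradient flow of $\int S(\rho)+\Phi\rho$, where $S$ is strictly convex but need not be differentiable and $\Phi$ is only Lipschitz. Solutions exist for all data of finite energy and all superlinear $S$. Suppose that the diffusion degenerates only at zero and that $S''$ is monotone near zero. In dimension $d\ne2$ we prove that solutions are unique for every Lipschitz potential if and only if $\int_0S''(s)^{1-1/d}\,ds/s=\infty$. In the plane this condition is sufficient, and for power laws it is also necessary. Uniqueness holds among distributional solutions, without extra integrability. These results extend, and in part correct, the well-posedness theorem of Kwon and M\'esz\'aros.
\end{abstract}

\maketitle

\noindent 2020 Mathematics Subject Classification: 35K65; 35A02; 49Q22; 35D30.

\tableofcontents

\section{Introduction}

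Let $\Om\subset\R^d$ be a bounded convex open set with smooth boundary, let $Q=(0,T)\times\Om$, and let $\Phi\in W^{1,\infty}(\Om)$. Our subject is the problem
\begin{equation}\label{eq}
\begin{cases}
\partial_t\rho-\Delta u-\nabla\cdot(\rho\nabla\Phi)=0,\quad u\in\varphi(\rho),&\text{in }Q,\\
(\nabla u+\rho\nabla\Phi)\cdot\mathbf n=0&\text{on }(0,T)\times\partial\Om,\\
\rho(0,\cdot)=\rho_0&\text{in }\Om,
\end{cases}
\end{equation}
where $\rho_0$ is a probability density. The monotone graph $\varphi$ may have jumps, as it does in models of self-organized criticality and of starvation driven diffusion (see the references in \cite{KM}). With $\varphi(s)=s\,\partial S(s)-S(s)$ and $\varphi(0)=0$, the problem is formally the gradient flow of
\[
\cE(\rho)=\int_\Om S(\rho)+\Phi\rho\,dx
\]
for the distance $W_2$.

\begin{assumption}\label{A1}
$S:[0,\infty)\to\R$ is continuous, strictly convex and superlinear, and $S(0)=0$.
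\end{assumption}

The conjugate $S^*(\xi)=\sup_{s\ge0}(s\xi-S(s))$ is then $C^1$. The inverse of $\varphi$ is a continuous, nondecreasing, unbounded function $\gamma$ on $[0,\infty)$, which vanishes only at $0$ and satisfies $\gamma\circ S^*=(S^*)'$. We write $\|\cdot\|$ for the $L^1$ norm and for the total variation of a measure.

\begin{definition}
A \emph{solution} is a pair of nonnegative functions $\rho,u\in L^1(Q)$ with $\rho=\gamma(u)$ such that
\[
\int_Q\rho\,\partial_t\psi+u\Delta\psi-\rho\nabla\Phi\cdot\nabla\psi=0
\]
for all $\psi\in C_c^\infty((0,T)\times\overline\Om)$ with $\partial_{\mathbf n}\psi=0$, and $\|\rho_t-\rho_0\|\to0$ as $t\to0$. We always use the narrowly continuous representative of $t\mapsto\rho_t$.
\end{definition}

Kwon and M\'esz\'aros \cite{KM} treated energies with one kink, at $s=1$, for which $S''\gtrsim s^{m-2}$ on $(0,1)$ and $S''\asymp s^{r-2}$ on $(1,\infty)$, with $m,r\ge1$. For data of finite energy, their Theorem 1.2 gives existence when $m<r+\beta/2$, where $\beta=(2r-1)d/(d-2)$ if $d\geq3$. It asserts uniqueness when also $\beta\ge2r$. Jacobs, Kim and Tong \cite{JKT} constructed solutions with bounded data for a class of inhomogeneous energies. They proved uniqueness under structural conditions that make the drift regular, and left the general case open.

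The other uniqueness results that we know of restrict either the drift or the degeneracy. The drift has Sobolev regularity and bounded divergence in \cite{Ig}, and it is Lipschitz in \cite{HKK}. Bounded drifts are allowed in \cite{BR}, where the flux must be locally a Lipschitz function of $u$. The classical method of \cite{Ot} for finite energy solutions requires H\"older dependence on $u$ with exponent $1/2$, which corresponds to $m\le2$.

Our first result removes the growth conditions from the existence theory.

\begin{theorem}\label{T1}
Let Assumption \ref{A1} hold and let $\cE(\rho_0)<\infty$. Along a subsequence, the minimizing movements converge in $L^1(Q)$ to a solution with $u\in L^2(0,T;W^{1,1}(\Om))$ and
\begin{equation}\label{bounds}
\cE(\rho_t)\le\cE(\rho_0),\qquad\int_Q\frac{|\nabla u|^2}\rho\le C,\qquad W_2(\rho_t,\rho_s)\le C|t-s|^{1/2}.
\end{equation}
If $\rho_0$ is bounded, so are $\rho$ and $u$.
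\end{theorem}

In the notation of \cite{KM} we have $L_S(\rho,p)=u+S(1)$, and $p$ is the truncation of $u+S(1)$ to $[S'(1-),S'(1+)]$. Thus \eqref{bounds} gives $p\in L^2(0,T;H^1(\Om))$. It also shows that \eqref{eq} is a continuity equation with velocity in $L^2(\rho)$.

For uniqueness we ask that the diffusion degenerate only at vacuum. Here $S''$ is the a.e.\ second derivative, so any number of kinks is allowed. The energies of \cite[Theorem 1.2]{KM} satisfy the following condition.

\begin{assumption}\label{A2}
$\operatorname{ess\,inf}_{s>\e}sS''(s)>0$ for every $\e>0$.
\end{assumption}

Below, $a$ denotes a positive, continuous, nondecreasing function on an interval $(0,s_0)$. The relevant condition is
\begin{equation}\label{crit}
\int_0^{s_0/2}a(s)^{1-\frac1d}\,\frac{ds}s=\infty.
\end{equation}

\begin{theorem}\label{T2}
Let Assumptions \ref{A1} and \ref{A2} hold. Suppose that either
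\begin{itemize}
\item[(i)] $S''\ge a$ on $(0,s_0)$, where $a$ satisfies \eqref{crit}, or
\item[(ii)] $\nabla\Phi\in BV(\Om;\R^d)$.
\end{itemize}
Then any two solutions satisfy $\|\rho_t-\tilde\rho_t\|\le\|\rho_0-\tilde\rho_0\|$ for all $t$. The datum determines $u$ as well, up to a function of time in the exceptional case that $S$ has a kink at $1/|\Om|$.
\end{theorem}

\begin{theorem}\label{T3}
Let Assumptions \ref{A1} and \ref{A2} hold, with $S\in C^2(0,s_0)$. Suppose that either
\begin{itemize}
\item[(i)] $d\ge3$ and $S''\le a$ on $(0,s_0)$, where $a$ does not satisfy \eqref{crit}, or
\item[(ii)] $d=2$ and $S''(s)=cs^{m-2}$ on $(0,s_0)$, with $m>2$.
\end{itemize}
Then there are a Lipschitz potential and a bounded probability density $\rho_0$ for which \eqref{eq} has two bounded solutions with different densities. Both satisfy \eqref{bounds}.
\end{theorem}

Call the problem \emph{well posed} if, for every Lipschitz potential, every datum of finite energy gives exactly one density $\rho$. The three theorems combine into our main result.

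\begin{corollary}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $S''$ be continuous and monotone near zero.
\begin{itemize}
\item[(1)] If $d\ne2$, the problem is well posed if and only if $\displaystyle\int_0S''(s)^{1-1/d}\,\frac{ds}s=\infty$. If $d=2$, this condition is sufficient.
\item[(2)] If $S''(s)=cs^{m-2}$ near zero, the problem is well posed if and only if $m\le2$ or $d=1$.
\end{itemize}
\end{corollary}

The threshold depends on the dimension. For example, if $S''(s)=|\log s|^{-\vartheta}$ near zero and $d\ge3$, uniqueness holds exactly for $\vartheta\le d/(d-1)$. Theorem \ref{T3} also shows that the uniqueness assertion of \cite[Theorems 1.2 and 6.1]{KM} fails for general Lipschitz potentials when $m>2$ and $d\ge2$; see Section \ref{sec:disc}. In the plane we do not decide the cases outside Theorems \ref{T2} and \ref{T3}(ii).

Here is a heuristic explanation of the exponent. A Lipschitz potential can confine the density $s$ to a pipe of radius about $sS''(s)$, which then carries a flux of about $s^dS''(s)^{d-1}$. In a dyadic tree that irrigates a set of positive measure, the pipes of generation $n$ therefore fill a volume of about $S''(2^{-n})^{1-1/d}$. If these volumes are summable, mass can cross a Cantor set on which the density vanishes, and it can leave that set in more than one way. The exponent $1-1/d$ is the familiar critical exponent of branched transport \cite{Xia,BW}. Flux through a fractal critical set goes back to Whitney \cite{Wh}, and it plays a central role for the linear continuity equation in \cite{ABC}.

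Section \ref{sec:ex} proves existence. Section \ref{sec:comp} compares arbitrary solutions with strictly positive stationary states, and Section \ref{sec:uni} shows that there are enough such states. The counterexamples are built in Section \ref{sec:non}, and Section \ref{sec:disc} contains further comments. The standard results (A1)--(A4) are stated in the appendix.

\section{The minimizing movements scheme and existence}\label{sec:ex}

Let $\rho_k$ minimize $\cE(\rho)+\frac1{2\tau}W_2^2(\rho,\rho_{k-1})$. As in \cite{JKT}, we derive the optimality condition from the dual problem. The second assertion below is a case of the discrete comparison principle of that paper.

\begin{lemma}\label{opt}
There is a Kantorovich potential $\phi_k$ from $\rho_k$ to $\rho_{k-1}$ such that $\rho_k=(S^*)'(-\Phi-\phi_k/\tau)$. If $c\in\R$ and $\rho_{k-1}\le\bar\s:=(S^*)'(c-\Phi)$, then $\rho_k\le\bar\s$.
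\end{lemma}

\begin{proof}
Let $\phi^c(y)=\inf_x\{\frac12|x-y|^2-\phi(x)\}$, and maximize
\[
\frac1\tau\int\phi^c\rho_{k-1}-\int S^*(-\Phi-\phi/\tau)
\]
over $C(\overline\Om)$. Replacing $\phi$ by $\phi^{cc}\ge\phi$ does not decrease this functional, and functions of the form $\phi^{cc}$ are equi-Lipschitz. Adding a large constant of either sign sends the functional to $-\infty$. So there is a maximizer $\phi_k=\phi_k^{cc}$.

For a.e.\ $y$ the infimum defining $\phi_k^c(y)$ is attained at a single point $X(y)$. The first variation gives $X_\#\rho_{k-1}=(S^*)'(-\Phi-\phi_k/\tau)$. Hence $\phi_k$ is a Kantorovich potential from this density to $\rho_{k-1}$. By (A1) and the equality case of Young's inequality, this density is the minimizer.

Let $E=\{-\phi_k/\tau>c\}$. If $(x,y)$ lies in the support of the optimal plan, then $\phi_k(y)\le-\phi_k^c(y)\le\phi_k(x)$, so $x\in E$ implies $y\in E$. Therefore $\int_E\rho_k\le\int_E\rho_{k-1}\le\int_E\bar\s$. Since $\rho_k\ge\bar\s$ on $E$ and $\rho_k\le\bar\s$ elsewhere, we get $\rho_k\le\bar\s$.
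\end{proof}

\begin{lemma}\label{cpt}
Let $\rho^n=\gamma(u^n)$ be curves of probability densities. Suppose that
\[
\sup_t\int S(\rho^n_t)+\int_Q\frac{|\nabla u^n|^2}{\rho^n}\le C,\qquad W_2(\rho^n_t,\rho^n_s)\le C(|t-s|+\tau_n)^{1/2},
\]
where $\tau_n\to0$. Along a subsequence, $\rho^n\to\rho$ in $L^1(Q)$ and uniformly in $W_2$, and $u^n\rightharpoonup u$ in $L^1(Q)$. Moreover $\rho=\gamma(u)$, and the limit satisfies the same bounds with $\tau_n=0$.
\end{lemma}

\begin{proof}
We have $\|\nabla u_t^n\|^2\le\int|\nabla u^n_t|^2/\rho^n_t$. If $\gamma(M)>2/|\Om|$, then $u^n_t\le M$ on half of $\Om$. By Poincar\'e's inequality, $u^n$ is bounded in $L^2(0,T;W^{1,1})$, hence in $L^q(Q)$ for some $q>1$. The Arzel\`a--Ascoli theorem gives uniform convergence in $W_2$.

By the theorems of Rellich and Vitali, the set of probability densities $\gamma(v)$ with $\|v\|_{W^{1,1}}\le R$ and $\int S(\gamma(v))\le C$ is precompact in $L^1$. On this set, $W_2$ and the $L^1$ distance are uniformly equivalent. It contains $\rho^n_t$ except for a set of times of measure $C/R^2$. So $(\rho^n)$ is a Cauchy sequence in $L^1(Q)$.

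By Egorov's theorem, off a set of small measure we eventually have $u^n\in\gamma^{-1}([\rho-\e,\rho+\e])$. This closed convex constraint passes to weak limits, so $\rho=\gamma(u)$. The bounds are preserved by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $u_k=S^*(-\Phi-\phi_k/\tau)$ is Lipschitz, and
\[
\rho_k=\gamma(u_k),\qquad\nabla u_k+\rho_k\nabla\Phi=-\rho_k\nabla\phi_k/\tau.
\]
Minimality shows that $\cE(\rho_k)$ is nonincreasing and that $\sum_kW_2^2(\rho_k,\rho_{k-1})\le C\tau$. By (A1), Lemma \ref{cpt} applies to the piecewise constant interpolations. For smooth $\psi$, Taylor's formula gives
\[
\int(\rho_k-\rho_{k-1})\psi=-\tau\int(\nabla u_k+\rho_k\nabla\Phi)\cdot\nabla\psi+O\big(W_2^2(\rho_k,\rho_{k-1})\big).
\]
So the limit satisfies the equation and \eqref{bounds}.

As $t\to0$, we have $\rho_t\rightharpoonup\rho_0$ in $L^1$ and $\limsup\int S(\rho_t)\le\int S(\rho_0)$. It follows that
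\[
\int S(\rho_t)+S(\rho_0)-2S\Big(\frac{\rho_t+\rho_0}2\Big)\to0.
\]
Strict convexity gives convergence in measure, hence in $L^1$. For bounded data, apply Lemma \ref{opt} with a large $c$.
\end{proof}

\begin{remark}\label{stab}
Fix $\rho_0$, and let equi-Lipschitz potentials $\Phi_n$ converge uniformly to $\Phi$. The estimates above are uniform in $n$, and $\nabla\Phi_n\to\nabla\Phi$ weakly-$*$. The same proof therefore shows that the solutions just constructed for $\Phi_n$ converge, along a subsequence and in the sense of Lemma \ref{cpt}, to a solution for $\Phi$. This solution satisfies \eqref{bounds}, and it is bounded if $\rho_0$ is.
\end{remark}

\section{Comparison with positive stationary states}\label{sec:comp}

From now on Assumptions \ref{A1} and \ref{A2} are in force. Thus $\gamma$ is Lipschitz on $[\e,\infty)$ for every $\e>0$, and $\gamma(u)\le C(1+u)$.

\begin{definition}
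A \emph{positive state} is a pair $(\s,g)$, where $\s=\gamma(v)$ for some $v\in H^1\cap L^\infty$ with $\inf v>0$, and $g$ is a finite measure on $\overline\Om$ such that
\[
\int(\nabla v+\s\nabla\Phi)\cdot\nabla\psi=\int\psi\,dg\qquad\text{for all }\psi\in C^\infty(\overline\Om).
\]
\end{definition}

\begin{proposition}\label{comp}
Let $\rho$ be a solution, let $(\s,g)$ and $(\s',g')$ be positive states, and let $\lambda>0$. Then
\begin{gather}
e^{t/\lambda}\|\rho_t-\s\|\le\|\rho_0-\s\|+\frac1\lambda\int_0^te^{\tau/\lambda}\|\rho_\tau-\s-\lambda g\|\,d\tau,\label{kato}\\
\|\s-\s'\|\le\|\s-\s'+\lambda(g-g')\|.\label{accr}
\end{gather}
Inequality \eqref{kato} also holds with positive parts inside the three norms.
\end{proposition}

We need two lemmas. The first is a version of the regularizing effect for gradient flows in $H^{-1}$ \cite{Br}.

\begin{lemma}\label{reg}
Every solution satisfies $u\in L^2_{\rm loc}((0,T);H^1(\Om))$.
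\end{lemma}

\begin{proof}
Let $G$ be the inverse of the Neumann operator $-\Delta$ on functions of mean zero. Put $\|f\|_*^2=\int fGf$ and $f^\kappa=e^{\kappa\Delta}f$. For a bounded probability density $\s$, the function $y(t)=\frac12\|(\rho_t-\s)^\kappa\|_*^2$ is absolutely continuous. By the equation and (A2),
\begin{equation}\label{Hm1}
y'\le\int u^\kappa(\s^\kappa-\rho^\kappa)+C\|\rho^\kappa\|_{L^2}\sqrt y.
\end{equation}

First take $\s=1/|\Om|$. We have $u^\kappa\ge c\rho^\kappa-1$. Since the mass is one, the Sobolev and H\"older inequalities give $y\le C\|\rho^\kappa\|_{L^2}^{2\vartheta}$ for some $\vartheta<1$. Hence
\[
y'+c\|\rho^\kappa\|_{L^2}^2+cy^{1/\vartheta}\le C(1+\|u_t\|).
\]
The superlinear term bounds $y$ on $[s,T]$, uniformly in $\kappa$, for each $s>0$. Thus $\rho\in L^2((s,T)\times\Om)$.

Now integrate \eqref{Hm1} and let $\kappa\to0$, using Fatou's lemma for $u^\kappa\rho^\kappa$. In particular $u\rho$ is integrable on $(s,T)\times\Om$. Let $\Psi(r)=\int_0^r\varphi$. Then $I(t)=\int\Psi(\rho_t)\le\int u_t\rho_t$ is locally integrable, and $u(\s-\rho)\le\Psi(\s)-\Psi(\rho)$. Choose $\s=\rho_s^{\kappa'}$, use Jensen's inequality, and let $\kappa'\to0$. For a.e.\ $s$ this gives
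\[
\tfrac12\|\rho_{s+h}-\rho_s\|_*^2\le\int_0^h I(s)-I(s+\tau)+C\|\rho_{s+\tau}\|_{L^2}\|\rho_{s+\tau}-\rho_s\|_*\,d\tau.
\]
Integrate against $0\le\chi\in C_c^1(0,T)$. The quantity $N(h)^2=\int\chi(s)\|\rho_{s+h}-\rho_s\|_*^2\,ds$ then satisfies $N(h)^2\le Ch^2+C\int_0^hN$, so $N(h)\le Ch$. Hence $\partial_t\rho$ is locally square integrable in time for the norm $\|\cdot\|_*$.

The equation now gives $\nabla u\in L^2_{\rm loc}((0,T);L^2)$. The mean of $u_t$ is controlled as in Lemma \ref{cpt}.
\end{proof}

The second lemma is the duality argument of \cite{Va,DM,KM}, in the case of a bounded coefficient.

\begin{lemma}\label{dual}
Let $z,U\in L^2((s,t)\times\Om)$ satisfy $z=AU$ with $0\le A\le C$. Suppose that $z$ is narrowly continuous, that $z_t\in L^1$, and that
\[
\partial_\tau z=\Delta U+\nabla\cdot(z\nabla\Phi)+h
\]
with no flux through $\partial\Om$, where the $h_\tau$ are measures. Then $\|z_t\|\le\|z_s\|+\int_s^t\|h_\tau\|\,d\tau$. The same holds for positive parts.
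\end{lemma}

\begin{proof}
Choose smooth $A_n$ with $1/n\le A_n\le C+1$ and $\|(A_n-A)U\|_{L^2}\le C'/n$. Choose smooth, uniformly bounded fields $b_n\to\nabla\Phi$ a.e. Given $\zeta\in C_c^\infty(\Om)$, solve
\[
\partial_\tau\psi+A_n^{-1}\Delta\psi-b_n\cdot\nabla\psi=0,\qquad\partial_{\mathbf n}\psi=0,\qquad\psi_t=\zeta.
\]
Then $\min\zeta\le\psi\le\max\zeta$. Multiplying by $\Delta\psi$ gives
\[
\frac d{d\tau}\int|\nabla\psi|^2\ge\int A_n^{-1}|\Delta\psi|^2-\sup(A_n|b_n|^2)\int|\nabla\psi|^2.
\]
So $\nabla\psi$ and $A_n^{-1/2}\Delta\psi$ are bounded in $L^2$, uniformly in $n$. Testing the equation with $\psi$, we find
\[
\int z_t\zeta-\int z_s\psi_s-\iint h\psi=\iint\frac{A_n-A}{A_n}\,U\Delta\psi+z(b_n-\nabla\Phi)\cdot\nabla\psi\longrightarrow0.
\]
Take the supremum over $|\zeta|\le1$, or over $0\le\zeta\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}]
Since $v$ is bounded above and away from zero, $|\gamma(u)-\gamma(v)|\le C|u-v|$ for all $u\ge0$. By Lemma \ref{reg}, we may apply Lemma \ref{dual} on $(s,t)$, for $s>0$ and a.e.\ $t$, with
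\[
z=e^{\tau/\lambda}(\rho-\s),\qquad U=e^{\tau/\lambda}(u-v),\qquad h=\lambda^{-1}e^{\tau/\lambda}(\rho-\s-\lambda g).
\]
Let $s\to0$. The resulting inequality extends to every $t$ by lower semicontinuity. For \eqref{accr}, use $z=e^{\tau/\lambda}(\s-\s')$.
\end{proof}

\begin{remark}
If $u\in L^2(Q)$, as in \cite[Theorem 6.1]{KM}, we can take $s=0$ at once. Proposition \ref{comp} and Theorem \ref{T2} then hold even if the datum is only assumed to be attained weakly.
\end{remark}

\section{Uniqueness via an $L^1$-contraction}\label{sec:uni}

Theorem \ref{T2} will follow from the next statement.

\begin{proposition}\label{range}
Assume the hypotheses of Theorem \ref{T2}, and let $0\le f\in L^\infty(\Om)$ and $\lambda>0$. There are positive states for which $\|\s+\lambda g-f\|$ is arbitrarily small.
\end{proposition}

\subsection{An obstacle problem}

Fix $c$ so large that $\bar v=S^*(c-\Phi)\ge1$ and $\bar\s=\gamma(\bar v)>f$. Note that $\nabla\bar v+\bar\s\nabla\Phi=0$.

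\begin{lemma}\label{obst}
For $0<\e<1$ there is $v=v_\e\in H^1(\Om)$ with $\e\le v\le\bar v$ such that
\[
\langle\nu_\e,\psi\rangle:=\int\lambda(\nabla v+\gamma(v)\nabla\Phi)\cdot\nabla\psi+(\e v+\gamma(v)-f)\psi\ \ge0
\]
whenever $\psi\in H^1$ and $v+\psi\ge\e$. If $\nabla\Phi\in BV$, then $\langle\nu_\e,1\rangle\to0$ as $\e\to0$.
\end{lemma}

\begin{proof}
Replace $\gamma$ by $\tilde\gamma=\min(\gamma,\max\bar\s)$. Freezing $\tilde\gamma(v)$ gives a coercive linear obstacle problem, and Schauder's theorem in $L^2$ gives a solution $v\ge\e$.

Test with $-\min((v-\bar v)_+,\kappa)$, subtract $\nabla\bar v+\bar\s\nabla\Phi=0$ from the flux, and divide by $\kappa$. The drift term is at most $C\int_{\{0<v-\bar v<\kappa\}}|\nabla(v-\bar v)|$, which tends to zero with $\kappa$. Hence $\int_{\{v>\bar v\}}(\e v+\tilde\gamma(v)-f)\le0$. The integrand is positive, so $v\le\bar v$ and $\tilde\gamma(v)=\gamma(v)$.

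Observe that
\begin{equation}\label{compl}
\langle\nu_\e,\psi\rangle=0\qquad\text{if }\psi\in H^1\text{ and }|\psi|\le C(v_\e-\e).
\end{equation}
For $\psi=(1-(v-\e)/\kappa)_+$ this gives $\langle\nu_\e,1\rangle=\langle\nu_\e,\psi\rangle$. We have $\nabla v\cdot\nabla\psi\le0$, and as above $\int(\gamma(v)-\gamma(\e))\nabla\Phi\cdot\nabla\psi\to0$ as $\kappa\to0$. If $\nabla\Phi\in BV$, then $|\int\nabla\Phi\cdot\nabla\psi|\le C\|\psi\|_\infty$. Therefore $\langle\nu_\e,1\rangle\le C(\gamma(\e)+\e)$.
\end{proof}

Thus $\nu_\e$ is a nonnegative measure of bounded mass, and $v_\e$ defines a positive state with
\begin{equation}\label{defect}
\s_\e+\lambda g_\e-f=\nu_\e-\e v_\e.
\end{equation}
Testing \eqref{compl} with $v_\e-\e$ bounds $v_\e$ in $H^1$. Along a subsequence, $v_\e\to v$ weakly in $H^1$ and a.e., and $\nu_\e\to\nu$ narrowly on $\overline\Om$. In case (i) of Theorem \ref{T2} it remains to prove that $\nu=0$.

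\subsection{Decay near the support of $\nu$}

Continue $a$ as a constant beyond $s_0/2$ and multiply it by a small constant. We may then assume that $a\le1$ and that $S''\ge a$ on $(0,\max\bar\s)$. Let $\omega$ be the inverse of $s\mapsto sa(s)$. Then $\omega$ is increasing, $\omega(R)\ge R$, and $\omega(R)/R$ is nonincreasing.

Suppose that $x_*\in\spt\nu$. If $x_*\in\partial\Om$, flatten the boundary and reflect evenly. In either case, after dividing by $\lambda$, we have in a ball $D$ centred at $x_*$
\[
\nu_\e=-\nabla\cdot(\mathsf A\nabla v_\e+F_\e)+h_\e,\qquad|F_\e|\le C\gamma(v_\e),\quad|h_\e|\le C.
\]
Here $\mathsf A$ is a fixed bounded, uniformly elliptic matrix field, and \eqref{compl} still holds. In the limit,
\[
\nu\le\nabla\cdot j+h,\qquad j=-\mathsf A\nabla v-F,\quad h=C\gamma(v).
\]
Put $K=\spt\nu$ and $\delta=\dist(\cdot,K)$.

\begin{lemma}\label{decay}
Near $x_*$, both $j$ and $h$ vanish a.e.\ on $K$, and
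\begin{equation}\label{jbound}
\fint_{B(y,\delta(y)/4)}|j|\le C\omega(\delta(y))\qquad\text{for }y\notin K.
\end{equation}
\end{lemma}

\begin{proof}
Take balls $B_R$ centred at a point of $K$ near $x_*$. Let $\xi\in H_0^1(B_{4R})$ solve $-\nabla\cdot(\mathsf A\nabla\xi+F_\e)+h_\e=0$. By (A3),
\[
|\xi|\le k:=CR\sup_{B_{4R}}\gamma(v_\e)+CR^2.
\]
The function $Y=v_\e-\e-\xi+k$ is a nonnegative supersolution for $\nabla\cdot(\mathsf A\nabla\,\cdot\,)$. Since $(Y-2k)_+\le v_\e-\e$, property \eqref{compl} allows the test functions $\psi\min((Y-2k)_+/\kappa,1)$ with $0\le\psi\in C_c^\infty(B_{4R})$. Letting $\kappa\to0$ shows that $(Y-2k)_+$ is a subsolution.

For small $\e$ we have $\nu_\e(B_R)>0$. By \eqref{compl} this forces $\inf_{B_R}v_\e=\e$, so $\inf_{B_R}Y\le2k$. The weak Harnack inequality and the local maximum estimate in (A3) now yield
\begin{equation}\label{harn}
\sup_{B_R}v_\e\le\e+Ck.
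\end{equation}

Let $s(R)=\limsup_{\e\to0}\sup_{B_R}\gamma(v_\e)$. Since $\varphi(s-)\ge\int_{s/2}^srS''(r)\,dr\ge\frac14s^2a(s/2)$, we obtain
\[
s(R)^2\,a(s(R)/2)\le CR\,s(4R)+CR^2.
\]
Suppose that $s(4R)\le M\omega(4R)$ and $s(R)>M\omega(R)$, with $M\ge2$. The left side is at least $M^2R\omega(R)$, and the right side is at most $C(4M+1)R\omega(R)$. This is impossible for large $M$. Induction from a fixed scale downwards therefore gives $s(R)\le M\omega(R)$ for all small $R$.

Together with \eqref{harn}, this shows that $\gamma(v)\le C\omega(\delta)$ and $v\le C\delta\omega(\delta)$. In particular $v$, $\nabla v$ and $F$ vanish a.e.\ on $K$. Caccioppoli's inequality on $B(y,\delta(y)/2)$, where $\nu=0$, gives \eqref{jbound}.
\end{proof}

\subsection{The support of $\nu$ is empty}

The next lemma is the only place where \eqref{crit} is used.

\begin{lemma}\label{geom}
Let $\nu\ge0$ be a finite measure on $D$ with $\nu\le\nabla\cdot j+h$, where $j\in L^1$ and $0\le h\in L^1$ satisfy the conclusions of Lemma \ref{decay}. If \eqref{crit} holds, then $x_*\notin K$.
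\end{lemma}

\begin{proof}
Suppose that $x_*\in K$. Let $K'$ be the intersection of $K$ with a small closed ball centred at $x_*$, so that $\nu(K')>0$. Averaging \eqref{jbound} by Fubini's theorem gives, for Borel sets $E$ near $x_*$,
\begin{equation}\label{avg}
\int_E|j|\le C\int_{E^*}\omega(\delta),\qquad E^*=\bigcup_{y\in E\setminus K}B(y,\delta(y)/5).
\end{equation}
For a ball $B=B(x,\ell)$ and a.e.\ $t\in(\ell,2\ell)$ we also have
\begin{equation}\label{sphere}
\nu(B)\le\int_{\partial B(x,t)}|j|+\int_{2B}h.
\end{equation}
These two inequalities show that $\nu$ has no atoms near $x_*$.

If $d=1$ and $x<x'$ belong to $K'$, a cutoff function and \eqref{avg} give $\nu([x,x'])\le C\omega(t)+\int_{x-t}^{x'+t}h$ for small $t$. Hence $\nu\le h\,dx$ on $K'$, so $\nu(K')=0$, a contradiction. From now on $d\ge2$.

\smallskip
\textbf{Step 1: a covering.} Fix a small $r>0$ and put $q=r^{d-1}\omega(r)$. Let $\mathcal M\nu$ be the Hardy--Littlewood maximal function of $\nu$, and set
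\[
\Lambda=\one_{\{0<\delta<2r\}}\,\omega(\delta)\,(\mathcal M\nu)^{1/d}\,dy.
\]
The function $\ell(x)=\frac1{20}\sup\{t:\nu(B(x,t))\le q\}$ is $\frac1{20}$-Lipschitz. On $K'$ it is positive, and it tends to zero uniformly as $r\to0$. By Vitali's lemma we cover $K'$ by balls $B_i=B(x_i,\ell_i)$, with $x_i\in K'$ and $\ell_i=\ell(x_i)$, such that the balls $\frac15B_i$ are disjoint. The Lipschitz bound implies that the balls $3B_i$ have bounded overlap. By construction,
\begin{equation}\label{max}
\nu(2B_i)\le q,\qquad(\mathcal M\nu)^{1/d}\ge c\,q^{1/d}/\ell_i\quad\text{on }3B_i.
\end{equation}

\textbf{Step 2: the estimate on one ball.} We claim that
\begin{equation}\label{ball}
q^{1/d}\nu(B_i)\le C\Lambda(3B_i)+q^{1/d}\int_{2B_i}h.
\end{equation}
The sphere $\partial B(x_i,t)$ is connected. So it lies in $\{\delta<r\}$, or it meets $\{\delta=r\}$, or it lies in $\{\delta>r\}$. One of these alternatives holds for a set of $t\in(\ell_i,2\ell_i)$ of measure at least $\ell_i/3$.

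\emph{Case 1: the spheres lie in $\{\delta<r\}$.} Averaging \eqref{sphere} over these $t$ and using \eqref{avg}, we get
\[
\nu(B_i)\le\frac C{\ell_i}\int_{3B_i\cap\{0<\delta<2r\}}\omega(\delta)+\int_{2B_i}h.
\]
By \eqref{max}, this implies \eqref{ball}.

\emph{Case 2: the spheres meet $\{\delta=r\}$.} Then $r<2\ell_i$, and $3B_i$ contains at least $c\ell_i/r$ disjoint balls of radius $r/2$ centred on $\{\delta=r\}$. Hence
\[
\Lambda(3B_i)\ge c\,\frac{\ell_i}r\,r^d\omega(r)\,\frac{q^{1/d}}{\ell_i}=c\,q^{1+1/d}\ge c\,q^{1/d}\nu(B_i).
\]

\emph{Case 3: some sphere lies in $\{\delta>r\}$.} Let $G$ be a component of $\{\delta<r\}$ that meets $K\cap B_i$. Then $G\subset2B_i$, so $\nu(G)\le q$. Its diameter $d_G$ is at least $2r$, and $\mathcal M\nu\ge c\,\nu(G)/d_G^d$ on $G$.

Since $G$ is connected, it meets at least $c\,d_G/r$ parallel hyperplanes spaced $2r$ apart. Since $G$ is bounded and $d\geq2$, each of them contains a point of $G$ with $\delta>r/2$. Move this point towards a nearest point of $K$ until $\delta=r/2$. The balls of radius $r/4$ around the resulting points are disjoint and lie in $G$. Thus
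\[
\Lambda(G)\ge c\,\frac{d_G}r\,r^d\omega(r)\,\frac{\nu(G)^{1/d}}{d_G}=c\,q\,\nu(G)^{1/d}\ge c\,q^{1/d}\nu(G).
\]
Summing over $G$ proves \eqref{ball}.

\smallskip
\textbf{Step 3: summation.} Sum \eqref{ball} over $i$. The balls $2B_i$ shrink to $K$, where $h=0$, so $\sum_i\int_{2B_i}h\to0$ as $r\to0$. For small $r$ we obtain $q^{1/d}\nu(K')\le C\Lambda(D)$.

Choose $r=r_n$ with $\omega(r_n)=2^{-n}$. Then $q^{1/d}=2^{-n}a(2^{-n})^{1-1/d}$. Also $\delta<2r_n$ implies $\omega(\delta)\le2^{1-n}$, so $\sum_n2^n\omega(\delta)\one_{\{\delta<2r_n\}}\le4$. Consequently
\[
\nu(K')\sum_{n\ge n_0}a(2^{-n})^{1-1/d}\le C\int_D(\mathcal M\nu)^{1/d}.
\]
The right side is finite, because $\mathcal M\nu$ belongs to weak $L^1$ and $1/d<1$. This contradicts \eqref{crit}.
\end{proof}

Proposition \ref{range} follows from \eqref{defect} and Lemmas \ref{obst}--\ref{geom}.

\begin{proof}[Proof of Theorem \ref{T2}]
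We follow the semigroup argument of Crandall--Liggett \cite{CL} and B\'enilan \cite{Be}. Fix a positive state $(\s_0,g_0)$ and $\lambda,\e>0$. By Proposition \ref{range}, choose positive states with $\|\s_k+\lambda g_k-\s_{k-1}\|\le\e_k$, where $\sum\e_k\le\e$. Inequality \eqref{accr} gives $\|\s_k-\s_0\|\le k\lambda\|g_0\|+\sum_{l\le k}\e_l$.

Let $y_k(t)=\|\rho_t-\s_k\|$. Letting the parameter in \eqref{kato} tend to infinity gives $y_0(t)\le y_0(0)+t\|g_0\|$. For $k\ge1$, \eqref{kato} gives
\[
y_k(t)\le e^{-t/\lambda}y_k(0)+\frac1\lambda\int_0^te^{(\tau-t)/\lambda}(y_{k-1}(\tau)+\e_k)\,d\tau.
\]
The functions $Z_k(t)=(k\lambda-t)^2+\lambda t$ solve $\lambda Z_k'+Z_k=Z_{k-1}$. Induction and the Cauchy--Schwarz inequality yield
\[
y_k(t)\le y_0(0)+\|g_0\|\sqrt{Z_k(t)}+\sum_{l\le k}\e_l.
\]
Apply this to both solutions with $\lambda=t/k$, and let $k\to\infty$ and $\e\to0$. We get
\[
\|\rho_t-\tilde\rho_t\|\le\|\rho_0-\s_0\|+\|\tilde\rho_0-\s_0\|.
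\]

If $w$ is smooth and $w-\Phi>S'(0+)$ on $\overline\Om$, then $v=S^*(w-\Phi)$ defines a positive state, because its flux $\gamma(v)\nabla w$ is Lipschitz. The corresponding densities are dense in $L^1_+$. Letting $\s_0\to\tilde\rho_0$ proves the contraction.

Finally, if $\rho=\tilde\rho$, the equation gives $\tilde u=u+c(t)$. The essential range of $u_t\in H^1(\Om)$ is an interval. If $c(t)\ne0$, then $\gamma$ is constant on the convex hull of this interval and its translate by $c(t)$. So $\rho_t\equiv1/|\Om|$, and $S$ has a kink at this value.
\end{proof}

\section{Non-uniqueness}\label{sec:non}

Under the hypotheses of Theorem \ref{T3}, $S'(0+)$ is finite. Subtracting a linear function from $S$ does not change $\varphi$, so we assume $S'(0+)=0$. Write $P=S'$ on $[0,s_0)$. If $\Phi=w-P(\s)$, the stationary flux is $-\s\nabla w$. We shall construct $\s$ and $w$ first and then read off $\Phi$.

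\subsection{From stationary flows to two solutions}

Fix a ball $B\Subset\Om$.

\begin{definition}
A pair $(\s,g)\in L^1(B)^2$ is an \emph{$\e$-flow} for a Lipschitz potential $\Phi$ if there are $\s_n\in W^{1,1}(\R^d)$ supported in $B$, and functions $w_n$ on $\spt\s_n$, such that
\begin{itemize}
\item $0\le\s_n\le s_0/2$ and $\s_n\to\s$ in $L^1$;
\item $P(\s_n)$ and $w_n$ are Lipschitz, uniformly in $n$;
\item $w_n-P(\s_n)-\Phi\to0$ uniformly on $\spt\s_n$;
\item $\|\nabla\cdot(\s_n\nabla w_n)+g\|\le\e$.
\end{itemize}
\end{definition}

\begin{lemma}\label{fork}
Let $(\s^1,g^1)$ and $(\s^2,g^2)$ be $\e$-flows for the same $\Phi$, with $\int\s^2<1$. Put $\theta=\one_{\{\s^2>\s^1\}}$. Assume that $g^1\ge0$ a.e.\ on $\{\s^1=\s^2\}$, that the sets $V_\pm=\{\pm g^2>0\}$ are open, and that $\theta$ is constant on each of them. If
\[
\int\theta(g^1-g^2)>6\e,
\]
then the conclusion of Theorem \ref{T3} holds.
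\end{lemma}

\begin{proof}
\textbf{Step 1.} To reach mass one, take a ball $B'\Subset\Om\setminus\overline B$ and a cone function $\xi\ge0$, compactly supported in $B'$, with $\int(S^*)'(\xi)=1-\int\s^2$. Modify $\Phi$ outside $B$ so that $\Phi=-\xi$ on $B'$. Add the resting density $(S^*)'(\xi)$ to $\s^1$ and $\s^2$. For each flow, put $\xi_n=P(\s_n)+\xi$, and put $w_n=0$ on $B'$.

Extend $w_n-\xi_n-\Phi$ to $\Om$ without increasing its supremum or its Lipschitz constant. This extends $w_n$. Mollify $w_n$ at a small scale. By (A4), this changes $\nabla\cdot(\s_n\nabla w_n)$ by arbitrarily little in $L^1$.

Next replace $\xi_n$ by $\max(\xi_n,\kappa_n)$, with $\kappa_n>0$ very small. Since $w_n$ is now smooth and $\s_n\in W^{1,1}$, the source again changes by arbitrarily little in total variation. The function $v_n=S^*(\xi_n)$ defines a positive state for the potential $w_n-\xi_n$.

We thus have, for $i=1,2$, equi-Lipschitz potentials $\Phi_n^i\to\Phi$ uniformly, and positive states $(\tilde\s_n^i,g_n^i)$ for $\Phi_n^i$. They satisfy $\tilde\s_n^i\to\s^i$ in $L^1$ and $\limsup\|g_n^i-g^i\|\le\e$.

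\smallskip
\textbf{Step 2.} Take $\rho_0=\s^2$. Remark \ref{stab}, applied to $\Phi_n^i$, gives a bounded solution $\rho^i$ for $\Phi$. Suppose that $\rho^1=\rho^2=\rho$, and put $\mu_t=(\rho_t-\s^2)/t$. We derive a contradiction.

Passing to the limit in \eqref{kato} for $i=2$, and letting $\lambda\to\infty$, gives $\|\mu_t\|\le\|g^2\|+\e$. For $i=1$ use the version with positive parts, and let first $t\to0$ and then $\lambda\to0$. Since $g^1\ge0$ on $\{\s^1=\s^2\}$, we obtain
\begin{equation}\label{upper}
\limsup_{t\to0}\int\theta\mu_t\le\limsup_{t\to0}\frac{\|(\rho_t-\s^1)_+\|-\|(\s^2-\s^1)_+\|}t\le-\int\theta g^1+\e.
\end{equation}

Let $\psi\in C_c^\infty(B)$ with $|\psi|\le1$. The function $u$ is bounded, and $\varphi$ is continuous on $[0,s_0)$. So the equation gives
\[
\lim_{t\to0}\int\psi\mu_t=\int\varphi(\s^2)\Delta\psi-\s^2\nabla\Phi\cdot\nabla\psi=-\lim_n\int\psi\,dg_n^2\ge-\int\psi g^2-\e.
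\]
Choose $\chi\in C_c^\infty(V_+\cup V_-)$ with $0\le\mp\chi\le1$ on $V_\pm$ and $\int(1-|\chi|)|g^2|\le\e$. The choice $\psi=\chi$ shows that
\[
\limsup_{t\to0}\int(1-|\chi|)|\mu_t|\le\limsup_{t\to0}\Big(\|\mu_t\|-\int\chi\mu_t\Big)\le3\e.
\]
The choice $\psi=\theta|\chi|$ then gives $\liminf_{t\to0}\int\theta\mu_t\ge-\int\theta g^2-5\e$. This contradicts \eqref{upper}.
\end{proof}

\subsection{Dimension at least three}

We build one incoming tree of pipes and two outgoing trees, all with the same ends.

Let $\zeta(y)=\cos^2(\pi y/2)\one_{\{|y|<1\}}$. The \emph{pipe} through $p$ with direction $e_k$, radius $r$ and flux $q$ is the pair
\[
\s=qr^{1-d}\prod_{l\ne k}\zeta\Big(\frac{x_l-p_l}r\Big),\qquad w=-x_k-\sum_{l\ne k}p_l.
\]

\begin{lemma}\label{fit}
Let $k\ne l$, and consider a half-pipe that arrives at the origin in the direction $e_k$. Suppose that either one half-pipe with the same flux leaves in the direction $e_l$, or two half-pipes with half that flux leave in the directions $e_k$ and $e_l$. The radii are arbitrary. Then there is a pair $(\s,w)$ that coincides with these half-pipes outside a ball and satisfies $\nabla\cdot(\s\nabla w)=0$. Here $\s\ge0$ is Lipschitz and $w$ is Lipschitz on $\spt\s$.
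\end{lemma}

\begin{proof}
We concatenate operations in coordinate planes $(s,y)$, leaving the profile in the other variables unchanged.

Let $f(s,y)\ge0$ be Lipschitz and supported in a strip $|y|\le C$, with $f_s+(fb)_y=0$. Assume that $b$, $b_s$ and $b_{ss}$ are bounded on the strip, and that $b=0$ for $|s|\geq1$. Solve $X_y=-b(X,y)$ with $X(\Theta,0)=\Theta$, and let $\Theta(s,y)$ be the inverse of $X$ in the first variable. Then $\Theta_y=b\Theta_s$, and
\[
\Theta_s=\exp\int_0^yb_s(X(\Theta,y'),y')\,dy'
\]
is positive and Lipschitz. The pair $\s=f/\Theta_s$, $w=-\Theta$ has flux $(f,fb)$, and it equals $(f,-s)$ for $|s|\ge1$. We use this construction in three ways, with smooth functions $\alpha(s)$ that are constant on each side of $[-1,1]$.

\emph{Dilation.} Take $f=\alpha\zeta(\alpha y)$ and $b=-\alpha'y/\alpha$, with $\alpha>0$.

\emph{Splitting.} Let $\alpha$ decrease from $1$ to $0$, and put
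\[
E=\alpha^6+4(1-\alpha^6)\sin^2\frac{\pi y}2,\qquad f=\zeta(y)E,\qquad b=-\frac{6\alpha^5\alpha'\sin\pi y}{\pi E}.
\]
For $|y|\le1$ we have $E\ge c(\alpha^6+y^2)$. So $b=O(\alpha^2)$, $b_s=O(\alpha)$ and $b_{ss}=O(1)$. The final profile is $\zeta(2y+1)+\zeta(2y-1)$.

\emph{Separation.} Take $f=\zeta(2y+1)+\zeta(2(y-\alpha)-1)$ and $b=\alpha'\one_{\{y>0\}}$, with $\alpha\ge0$.

A single pipe can also follow any smooth plane curve of small curvature $\varkappa$. If $s$ is arclength, $y$ is the normal coordinate and $f(y)$ is the profile, take $w=-s$ and $\s=(1-\varkappa y)f(y)$. This brings each pipe to its prescribed axis.

Finally, on a long straight piece replace $(\s,-s)$ by $(\s/\Theta'(s),-\Theta(s))$, where $\Theta$ is smooth, $\Theta'>0$, and $\Theta'=1$ near both ends. This adjusts the additive constant in $w$.
\end{proof}

We call the modified part a \emph{fitting}. The symmetry $(x,w)\mapsto(-x,-w)$ gives fittings in which pipes merge. We shall use only finitely many fittings up to scaling. Hence there is $C_0$ such that a fitting for pipes of radius about $r$ has size at most $C_0r$.

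\begin{proof}[Proof of Theorem \ref{T3}(i)]
\textbf{Step 1: the skeleton.} Translate so that $B$ is centred at the origin. Let $\ell_n=2^{-n}\ell_0$ with $\ell_0$ small, and put
\[
(\alpha_0,\alpha_*,\alpha_1,\alpha_2)=\Big(-\frac18,\frac58,\frac98,\frac{11}8\Big),\qquad Z_n^i=\ell_n(\Z+\alpha_i).
\]
The grids $Z_n^i$ are pairwise disjoint. For a dyadic subcube $J$ of $J_0=[0,\ell_0]^d$, of generation $n$ and with lower corner $c_J$, let $p_J^i=c_J+\alpha_i\ell_n(1,\dots,1)$.

We join points by changing the coordinates one at a time, in the order $1,\dots,d$. Tree $0$ joins $p_J^0$ to $p_{J'}^0$ for every child $J'$ of $J$. For $i=1,2$, tree $i$ joins $p_{J'}^i$ to $p_J^i$. We take maximal straight segments and assign them the generation of $J$. The $n$-th \emph{truncated network} for $i$ consists of the segments of trees $0$ and $i$ of generation less than $n$, together with the \emph{bridges} $p_J^0\to p_J^*\to p_J^i$ for all $J$ of generation $n$.

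Every segment points in a positive coordinate direction. A segment of generation $n$ has length less than $\ell_n$ and endpoints in $\frac{\ell_n}{16}\Z^d$. A truncated network is a chain of steps, each of which moves one coordinate to the next grid in the list $Z_0^0,\dots,Z_n^0,Z_n^*,Z_n^i,\dots,Z_0^i$.

By the bound on their length, segments of the same step are disjoint, and segments of consecutive steps meet only at the intended nodes. For two steps that are not consecutive, some coordinate transversal to both is changed at an intermediate step; this uses $d\ge3$. Such segments are therefore disjoint. Segments of different trees are disjoint as well, because a common transversal coordinate lies in different grids. Disjoint segments of generations $n\le k$ are at distance at least $\ell_k/16$.

\smallskip
\textbf{Step 2: the radii.} Since \eqref{crit} fails, the nonincreasing sequence
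\[
b_n=\max\{2^{-n/(2d)},\ a(2^{-n/2-1}s_0)^{1/d}\}
\]
satisfies $\sum b_n^{d-1}<\infty$. Let $\eta_n$ be $\max_{k\le n}2^{k-n}b_k$, rounded up to a power of two. Then $\eta_n\ge b_n$, $\eta_{n+1}/\eta_n\in\{1,\frac12\}$ and $\sum\eta_n^{d-1}<\infty$. Put $r_n=\eta\eta_n\ell_n$, with $\eta$ small.

Place a pipe of radius $r_n$ on each segment of generation $n$, and a fitting at each node. The flux is $\mu$ at the root and is halved at each branching. For small $\mu$, depending on $\eta$, we have in generation $n$
\begin{equation}\label{pipes}
\begin{gathered}
\s\le C_\eta\mu2^{-n}\eta_n^{1-d}\le2^{-n/2-1}s_0,\qquad|\nabla P(\s)|\le a(2^{-n/2-1}s_0)\,C_\eta\mu\eta_n^{-d}\le C,\\
|w+x_1+\dots+x_d|\le Cr_n.
\end{gathered}
\end{equation}

\textbf{Step 3: removing collisions.} Call a cube of generation $k$ \emph{bad} if, for some $n\le k-2$, it lies in the $C_1r_n$-neighbourhood of the generation $n$ segments of the three trees. Descendants of bad cubes are bad. The union of the bad cubes has measure at most
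\[
C\sum_n2^{dn}\ell_nr_n^{d-1}\le C\eta^{d-1}|J_0|.
\]
Delete all segments, including bridges, that belong to bad cubes.

Suppose that a segment belonging to a cube $J$ of generation $k\ge n+2$ comes within $4C_0r_n$ of a segment of generation $n$. By Step 1, $\ell_k\le64C_0r_n$, so $J$ is bad if $C_1$ was chosen large. For $n\le k\le n+1$, disjoint segments are at distance at least $\ell_k/16>4C_0r_n$ when $\eta$ is small. Thus the pipes and fittings of disjoint remaining segments are at least $r_n$ apart, where $n$ is the smaller generation.

At the node $p_J^i$ of a maximal bad cube we keep the fitting. We end the loose pipe by multiplying $\s$ by a smooth monotone cutoff along its axis, over a length comparable to its radius (enlarging $C_0$ to contain this end). This creates a divergence of norm $\mu|J|/|J_0|$. The total for two trees is at most $\e:=C\mu\eta^{d-1}$. Cut off the three root pipes in the same way. This gives a source $g_0\ge0$ in tree $0$ and sinks $g_1,g_2\ge0$ in trees $1$ and $2$, each of mass $\mu$.

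\smallskip
\textbf{Step 4: conclusion.} Let $\s_{(i)}$ be the density on tree $i$. The functions $P(\s)$ and $w$ are Lipschitz on the union of the three trees, and uniformly so on the truncated networks. For $P(\s)$ this follows from \eqref{pipes}. For $w$, consider two points whose smaller generation is $n$. If they are at least $r_n$ apart, use the last bound in \eqref{pipes}. Otherwise they lie in one pipe, or in one fitting with its pipes, where the Lipschitz bound is scale invariant.

Let $\Phi$ be a Lipschitz extension of $w-P(\s)$ from the three trees. On the $n$-th truncated network, $w-P(\s)$ differs from $\Phi$ only on the bridges, and there by $O(\ell_n)$. Hence
\[
(\s^i,g^i)=(\s_{(0)}+\s_{(i)},\ g_0-g_i),\qquad i=1,2,
\]
are $\e$-flows for $\Phi$. Here $\theta=\one_{\{\s_{(2)}>0\}}$ and $\int\theta(g^1-g^2)=\mu$. Lemma \ref{fork} applies when $\eta$, and then $\mu$, are small.
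\end{proof}

\subsection{The planar case}

The three-tree construction needs a third dimension. In the plane we build two overlapping flows that violate the comparison principle. The first flow has the larger flux, although its level $w$ is lower at the inlet and higher at the outlet.

After multiplying $w$ and $\Phi$ by a constant, we may take $P(s)=s^{m-1}$. We use this formula for all $s\geq0$ and rescale at the end. The stationary equations are invariant under similarities of the plane. They are also invariant under multiplying levels by $h$, densities by $h^{1/(m-1)}$ and fluxes by $h^{m/(m-1)}$. Write $W=w^1-w^2$.

A \emph{channel} with fluxes $q^1,q^2>0$ is a rectangle $(0,l)\times(0,1)$, or a similar copy of it, with smooth functions $\bar w^i(s)$ and $\bar\s^i(s)>0$ on $[0,l]$ such that
\[
\bar\s^i(\bar w^i)'=-q^i,\qquad\bar w^1-P(\bar\s^1)=\bar w^2-P(\bar\s^2).
\]
Its \emph{drops} are $\Delta^i=\bar w^i(0)-\bar w^i(l)>0$. We use two kinds of channels.
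\begin{itemize}
\item[(a)] Prescribe the levels at both ends, and let $\kappa=q^1\Delta^2/(q^2\Delta^1)\ne1$. A channel exists if $W$ has the sign of $\kappa-1$ at both ends. Indeed, take the $\bar w^i$ affine in a parameter $t\in[0,1]$, and set $P(\bar\s^2)=W/(\kappa^{m-1}-1)$, $\bar\s^1=\kappa\bar\s^2$ and $ds=\bar\s^2\Delta^2\,dt/q^2$.
\item[(b)] Prescribe only $W(0)$ and $W(l)$. A channel exists, with some positive drops, if $W(0)-W(l)$ has the sign of $q^1-q^2\ne0$. Indeed, take for $\bar\s^2$ a large constant $\Theta$ and solve $W'=q^2/\Theta-q^1(\Theta^{m-1}+W)^{-1/(m-1)}$.
\end{itemize}
Changing the length of a channel multiplies both fluxes by any desired factor.

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
\textbf{Step 1: a self-similar network.} Consider the directed graph with the following edges and fluxes:
\[
\begin{array}{c|cccccccccc}
&IL_1&IE&L_1R_1&L_1L_2&R_1L_2&R_1O&L_2R_2&L_2E&EO&R_2O\\\hline
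q^1&31&8&26&5&22&4&26&1&9&26\\
q^2&32&1&22&10&21&1&22&9&10&22
\end{array}
\]
The flux $(39,33)$ enters at $I$ and leaves at $O$, and it is conserved at the other vertices. The graph is planar. Its outer face is $IL_1R_1OE$, and its inner faces are $IL_1L_2E$, $L_1R_1L_2$, $R_1OR_2L_2$ and $L_2R_2OE$.

Let $N$ be large and define $h$ by $h^{m/(m-1)}=2/(3N)$. We assign to each vertex a pair of levels $(w^1,w^2)$, denoted by the same letter. Start with
\[
I=(-1,0),\qquad L_1=(-40-h,-40),\qquad E=(-400,-41).
\]
Define $O$ by a channel of type (b) on $EO$ that ends with $W=1$. Put $R_1=L_1+h(O-I)$, so that $W=h$ at $R_1$. Define $L_2$ by a channel of type (b) on $R_1L_2$ that ends with $W=-h$. By scaling, its drops can be taken to be $O(h)$. Put $R_2=L_2+h(O-I)$.

For small $h$, the edges $IL_1$, $IE$, $L_1L_2$ and $L_2E$ have positive drops and $W<0$ at both ends. Their values of $\kappa$ are
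\[
\frac{1240}{1248+32h},\qquad\frac{328}{399},\qquad\frac12,\qquad\frac1{3240}+O(h),
\]
all less than one. On $R_1O$ and $R_2O$ we have $W>0$ at both ends, $q^1>q^2$ and $0<\Delta^1<\Delta^2$, so $\kappa>1$. These six edges are therefore channels of type (a).

Replace each of the two remaining edges $L_kR_k$ by $N$ parallel copies of the whole network, with levels multiplied by $h$ and shifted by a constant. The end levels match. The fluxes match too, since $N\cdot\frac2{3N}(39,33)=(26,22)$. Repeat this substitution indefinitely.

\smallskip
\textbf{Step 2: the domain.} Place $2N$ disjoint closed discs of radius $\ell=1/(10\sqrt N)$ inside the unit disc. Draw the graph in the unit disc so that each parallel copy crosses one small disc along a diameter. Join $I$ and $O$ to the ends of a diameter of the unit disc.

Thicken the drawing. The eight ordinary edges become small rectangles with the proportions of their channels. Each vertex becomes a connected region, which we call a \emph{lake}. We arrange that the boundary is smooth, and that each lake continues as a straight strip at each \emph{port} where a channel is attached. Fill every small disc with a scaled copy of the picture, merging its lakes $I$ and $O$ into $L_k$ and $R_k$, and iterate. Close off the two outermost lakes $I$ and $O$.

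Call the resulting open set $\mathcal D$, and call the discs of radius $\ell^n$ the \emph{cells} of generation $n$. The $n$-th truncation of $\mathcal D$ is obtained by replacing each such cell with a single straight rectangle. On this rectangle we take $\bar w^i$ affine and $\bar\s^i$ constant, with the required levels and fluxes. These are the only channels in which the potentials $\bar\Phi^i=\bar w^i-P(\bar\s^i)$ are allowed to depend on $i$.

A lake of generation $n$ touches only channels of generations $n$ and $n+1$. Up to the scalings, there are finitely many configurations of a lake with its channels, including those in the truncations. The constants below may depend on $N$, but not on the generation or on $\delta$.

\smallskip
\textbf{Step 3: joining the channels to a lake.} Normalize the lake to generation zero, and let $\delta>0$ be small. In the lake, $\bar w^i=c^i$ is the level of the vertex. Put $g^i=0$, except in the two outermost lakes. There $g^i$ is a fixed smooth interior bump, multiplied so that $(\int g^1,\int g^2)$ equals $(39,33)$ in $I$ and $-(39,33)$ in $O$.

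At a port, let $s$ be the distance into the channel, and let $k^i$ be the signed outgoing flux per unit width. In the lake solve $-\Delta\psi^i=g^i$, with $\partial_s\psi^i=-k^i$ on the ports and zero normal derivative on the walls. This is possible because flux is conserved. By even reflection, $\phi^i=\psi^i+k^is$ extends to a smooth harmonic function near each port. It has zero normal derivative on the walls and satisfies $\partial_s\phi^i=O(s)$.

Set $\Phi_0^i=c^2-\delta^{1-m}$ in the lake. In the adjacent half-channels set
\[
\Phi_0^i=\bar\Phi^i-\big(\bar\Phi^i(0)-c^2+\delta^{1-m}\big)(1-s/\delta)_+.
\]
Thus $\Phi_0^1=\Phi_0^2$, except in the rectangles introduced by truncation. We now omit the index $i$. Define $\hat\s$ by $P(\hat\s)=\bar w-\Phi_0$. Then $c\le\hat\s\le C/\delta$. In the lake, $\hat\s$ is a constant comparable to $1/\delta$, and in a channel $\hat\s=\bar\s$ for $s\ge\delta$.

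Put $w=\bar w+e$, where $e=\psi/\hat\s$ in the lake and
\[
e=\chi(s)\Big(\int_0^sk\Big(\frac1{\bar\s}-\frac1{\hat\s}\Big)ds'+\frac\phi{\hat\s(0)}\Big)
\]
in a channel. Here $\chi$ is a fixed cutoff with small support, equal to one near $s=0$. The function $w$ is $C^{1,1}$ across the ports, and its normal derivative vanishes on the walls.

Outside the layers $\{0<s<\delta\}$, $e$ is $O(\delta)$ in $C^2$. Inside them $|e|\le C\delta$, $|\nabla e|\le C$, and
\[
\nabla\cdot(\hat\s\nabla w)=\hat\s'\,\partial_s\phi/\hat\s(0),\qquad\int|\hat\s'|\,ds\le C/\delta.
\]
It follows that $|\hat\s\nabla w|\le C$ and $\|\nabla\cdot(\hat\s\nabla w)+g\|\le C\delta$.

The density that corresponds exactly to $w$ and $\Phi_0$ is $\tilde\s=(w-\Phi_0)^{1/(m-1)}=\vartheta\hat\s$, where $\vartheta=(1+e/P(\hat\s))^{1/(m-1)}$. The function $1/P(\hat\s)$ is bounded and has bounded variation, uniformly in $\delta$. So $\|\vartheta-1\|_\infty+\|\nabla\vartheta\|\le C\delta$, and therefore
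\begin{equation}\label{resid}
\|\nabla\cdot(\tilde\s\nabla w)+g\|\le C\delta.
\end{equation}
We also have
\[
|\nabla w|\le C,\qquad|D^2w|+|\nabla\Phi_0|\le C\delta^{-m},\qquad0<w-\Phi_0\le C\delta^{1-m}.
\]
In generation $n$ we use $\delta=\delta_n=2^{-n}\delta_0$. The definitions agree in the middle of each channel.

\smallskip
\textbf{Step 4: the walls.} Let $y$ be the distance to the wall, still in normalized units, and set
\[
\Phi=\Phi_0+M(1-y/\kappa)_+,\qquad\s=(w-\Phi)_+^{1/(m-1)}.
\]
Here $M\asymp\delta^{-m}$ and $\kappa\asymp\delta^{m+2}$ are smooth functions of the nearest wall point, independent of $i$ and with bounded logarithmic derivatives. They can be chosen consistently along the whole wall, because the scales of neighbouring lakes are comparable. For small $\delta_0$, the density $\s$ vanishes near the wall, and $\s=\tilde\s$ for $y\ge\kappa$.

In the layer $y<\kappa$ we have $\partial_y(w-\Phi)\ge M/(2\kappa)$, while the tangential derivative of $w-\Phi$ is $O(M)$. So $\s$ is nondecreasing in $y$, it belongs to $W^{1,1}$, and its tangential derivative is at most $C\kappa\,\partial_y\s$. The Neumann condition gives $|\partial_yw|\le C\delta^{-m}\kappa$. Hence
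\[
|\nabla\cdot(\s\nabla w)|\le C\kappa\delta^{-m}\partial_y\s+C\delta^{-m-1}.
\]
The integral of the right side over the layer is at most $C\kappa\delta^{-m-1}\le C\delta$. Thus \eqref{resid} also holds for $\s$, and now $|\nabla\Phi|\le C\delta^{-2m-2}$.

\smallskip
\textbf{Step 5: conclusion.} Return to the original units. Generation $n$ has $(2N)^n$ cells, with fluxes scaled by $(2/(3N))^n$. So the total error in every truncation is at most
\[
\e:=C\sum_n(4/3)^n\delta_n\le C\delta_0.
\]
In generation $n$ the densities are at most $Ch^{n/(m-1)}/\delta_n$. The gradients of $\Phi$, $w^i$ and $P(\s^i)$ there are at most $C(h/\ell)^n\delta_n^{-2m-2}$.

Since $m>2$, the ratio $h/\ell=CN^{1/2-(m-1)/m}$ tends to zero as $N\to\infty$. Fix $N$ so large that $h/\ell\le2^{-2m-2}$ and $h^{1/(m-1)}\le\frac12$. Then fix $\delta_0$ so small that $\e<1$. The densities and the gradients are now bounded. In a cell of generation $n$, the oscillations of $\Phi$ and $w^i$ are at most $C\ell^n$.

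Take two points of $\mathcal D$, and let $n$ be the largest generation of a cell containing both (or $n=0$ if there is none). Either they are at distance at least $c\ell^n$, or they are joined in $\mathcal D$ by a path of length comparable to their distance. So $\Phi$ and $w^i$ are Lipschitz on $\mathcal D$, and the corresponding functions are equi-Lipschitz on the truncations. Extend $\Phi$ to the plane.

The $n$-th truncated flows agree with the full flows outside the cells of generation $n-1$, whose total area tends to zero. Inside these cells the potentials differ from $\Phi$ by $O(\ell^n)$. After a final scaling, the supports lie in $B$, the densities are at most $s_0/2$, and the masses are less than one. Thus $(\s^1,g^1)$ and $(\s^2,g^2)$ are flows for $\Phi$ in the sense of Lemma \ref{fork}.

We have $\s^2>\s^1$ on the bump in $I$, and $\s^2<\s^1$ on the bump in $O$. Before scaling, $\int\theta(g^1-g^2)=39-33>6\e$, and scaling multiplies both sides by the same factor. Lemma \ref{fork} completes the proof.
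\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{The uniqueness statement of Kwon and M\'esz\'aros}
Take $S(s)=s^3/2$ on $[0,1]$ and $S(s)=s^3-\frac12$ for $s>1$, in dimension two or three. This is one of the model energies of \cite{KM}, with $m=r=3$ and $\beta\ge2r$. Theorem \ref{T3} gives two bounded solutions with the same datum.

The difficulty lies in the estimate for the dual equation in \cite[Lemma 6.4]{KM}. Its constant is taken to be independent of the coefficient $A$. For a merely Lipschitz potential, the drift term is absorbed by means of an upper bound on $A$, as in Lemma \ref{dual}. No such bound holds near vacuum when $m>1$. Our examples do not concern \cite[Theorem 1.1]{KM}, which assumes $\nabla\Phi\in BV$.

\subsection{What remains open}
In the plane we have not determined the exact threshold beyond power laws. For instance, the case $S''(s)=|\log s|^{-\vartheta}$ with $\vartheta>2$ is open. If $S''$ is not comparable to a monotone function near zero, Theorems \ref{T2} and \ref{T3} may also leave a gap.

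Under the hypotheses of Theorem \ref{T2}, the whole family of minimizing movements converges. We do not know whether the scheme selects a single solution in the examples of Section \ref{sec:non}.

\appendix
\section{Standard results}

\noindent\textbf{(A1)} \cite[Chapter 1]{Sa}. For probability densities $\rho,\rho'$ on $\Om$,
\[
\tfrac12W_2^2(\rho,\rho')=\max_\phi\Big(\int\phi\rho+\int\phi^c\rho'\Big).
\]
For a maximizer $\phi=\phi^{cc}$, the map $x-\nabla\phi(x)$ transports $\rho$ optimally to $\rho'$, and $W_2^2(\rho,\rho')=\int|\nabla\phi|^2\rho$.

\smallskip
\noindent\textbf{(A2)} On a smooth bounded convex domain, the Neumann heat semigroup satisfies $|\nabla e^{\kappa\Delta}f|\le e^{\kappa\Delta}|\nabla f|$. This follows from the maximum principle: the modulus of the gradient is subcaloric, and its outer normal derivative is nonpositive by convexity.

\smallskip
\noindent\textbf{(A3)} \cite[Theorems 8.16--8.18]{GT}. Let $\mathsf A$ be bounded and uniformly elliptic. If $\xi\in H_0^1(B_{4R})$ solves $\nabla\cdot(\mathsf A\nabla\xi+F)=h$, then $|\xi|\le C(R\|F\|_\infty+R^2\|h\|_\infty)$. There is $p>1$ such that, for the homogeneous equation in $B_{4R}$, nonnegative supersolutions satisfy $(\fint_{B_{2R}}Y^p)^{1/p}\le C\inf_{B_R}Y$, and nonnegative subsolutions satisfy $\sup_{B_R}Y\le C(\fint_{B_{2R}}Y^p)^{1/p}$.

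\smallskip
\noindent\textbf{(A4)} \cite[Lemma II.1]{DL}. Let $\s\in W^{1,1}(\R^d)$ have compact support, let $V\in L^\infty(\R^d;\R^d)$, and let $\eta_\kappa$ be a mollifier. Then $\nabla\cdot(\s\,(V*\eta_\kappa))-(\nabla\cdot(\s V))*\eta_\kappa\to0$ in $L^1$.

\end{document}
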